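\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bN{\mathbb{N}}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\val{\mathrm{val}}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE Log-majorization between functions}
\medskip
\centerline{\LARGE of two matrices is undecidable}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the functions of two positive definite matrices that are built by rational powers and
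the operations $XYX$ and $\exp(\log X+\log Y)$. They include the functions $P_\alpha$ and
$Q_{\alpha,z}$ that define the maximal and the $\alpha$-$z$-R\'enyi divergences. A trace
inequality between two such functions holds in all matrix sizes exactly when the corresponding
log-majorization does. We prove that no algorithm decides whether this is the case, even when
the smaller side is fixed to be $P_\alpha$ or $Q_{\alpha,z}$. For matrices with spectra in a
prescribed interval, log-majorization remains undecidable without $\exp$ and $\log$. It follows
that the order between explicitly given additive R\'enyi divergences is undecidable, and that
the size of a smallest counter-example to a log-majorization has no computable bound.
\end{abstract}

\section{Introduction}

Throughout, $\bM_n$ is the algebra of complex matrices of size $n$, $\bP_n$ is the set of its
positive definite elements, and $\|\cdot\|$ is the operator norm. Eigenvalues are listed as
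$\lambda_1\ge\dots\ge\lambda_n$. For $X,Y\in\bP_n$ one writes $X\prec_{\log}Y$, and speaks of
\emph{log-majorization}, if $\det X=\det Y$ and
$$
\lambda_1(X)\cdots\lambda_k(X)\le\lambda_1(Y)\cdots\lambda_k(Y),\qquad1\le k<n.
$$

Many log-majorizations compare two expressions obtained from $A,B\in\bP_n$ by finitely many of
the operations
\begin{equation}\label{F-1.1}
X\mapsto X^p\quad(p\in\bQ),\qquad(X,Y)\mapsto XYX,\qquad(X,Y)\mapsto\exp(\log X+\log Y).
\end{equation}
We call such an expression a \emph{term}, and an \emph{algebraic term} if the third operation
is not used. The exponents are taken rational so that a term can be the input of an algorithm.
The log-majorizations of Araki \cite{Ar} and of Ando and Hiai \cite{AH}, which strengthen and
complement the Golden--Thompson inequality, are comparisons of terms. So is the
log-majorization form of Furuta's inequality \cite{Fu}. In quantum information the two main
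examples of terms are
\begin{align*}
P_\alpha(A,B)&:=B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2},\\
Q_{\alpha,z}(A,B)&:=\bigl(B^{\frac{1-\alpha}{2z}}A^{\frac\alpha z}
B^{\frac{1-\alpha}{2z}}\bigr)^z,
\end{align*}
where $\alpha,z>0$ and $\alpha\ne1$. Their traces give the maximal R\'enyi divergence
$\widehat D_\alpha$ and the $\alpha$-$z$-R\'enyi divergence $D_{\alpha,z}$ \cite{AD}.

Hiai \cite[Theorem 4.1]{Hi1} compared these two completely. He showed that
$P_\alpha\prec_{\log}Q_{\alpha,z}$ holds for all $A,B$ exactly when $\alpha<1$ or
$z\le\min\{\alpha/2,\alpha-1\}$, and that the reverse relation holds exactly when $\alpha>1$
and $z\ge\max\{\alpha/2,\alpha-1\}$. His theorem has three features: the trace inequality is
equivalent to the log-majorization, $2\times2$ matrices suffice to test it, and its validity
can be read off from the exponents. Ranges of exponents have been studied for many other pairs
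of terms, one family at a time; see, e.g., \cite{Hi2,Ta,Vu}. Behind this work lies the general
problem of finding a criterion that tells which log-majorizations between terms are true.

We show that the first of the three features holds for all terms (Proposition \ref{P-2.1}),
whereas the general problem has no algorithmic solution. In the following theorem, as
everywhere below, Turing machines are run on the empty input.

\begin{thm}\label{T-1.1}
Let $F$ be $P_\alpha$ or $Q_{\alpha,z}$ with rational $\alpha,z>0$, $\alpha\ne1$, and let
$\kappa>1$. There is an algorithm that turns any Turing machine $\mathsf M$ into a term $G_1$
and an algebraic term $G_2$, both equal to $A^\alpha B^{1-\alpha}$ for commuting $A,B$, such
that the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\mathsf M$ does not halt;
\item[\rm(ii)] $F(A,B)\prec_{\log}G_1(A,B)$ for all $n$ and $A,B\in\bP_n$;
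\item[\rm(iii)] $\Tr F(A,B)\le\Tr G_1(A,B)$ for all $n$ and $A,B\in\bP_n$;
\item[\rm(iv)] $F(A,B)\prec_{\log}G_2(A,B)$ for all $n$ and $A,B\in\bP_n$ with spectra in
$[\kappa^{-1},\kappa]$.
\end{itemize}
\end{thm}

Thus log-majorization is undecidable already in two variables and with one side fixed. We
deduce that no computable matrix size suffices to test it, and that some true
log-majorizations are unprovable in ZFC, if ZFC is consistent. There is even a single family
with finitely many parameters whose range of validity is undecidable.

Undecidability is known for other kinds of inequalities: linear inequalities between graph
homomorphism densities \cite{HN}, polynomial inequalities between traces \cite{ABDR}, and
positivity in tensor products of free algebras \cite{MSZ}. Those problems allow sums, so that
constraints can be imposed by adding squares. Terms are multiplicative under tensor products,
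and this device is not available for them. To our knowledge no undecidability result for
log-majorization was known. Our starting point is the theorem of Condon and Lipton \cite{CL}
on probabilistic automata; automata of this kind were applied to channel capacities in
\cite{EP}. We connect them to log-majorization through the positivity of the coefficients of
$(1-R)^{-1}$, where $R$ is a non-commutative polynomial. This criterion is a non-commutative
relative of the method of Hiai and Kosaki \cite{HK}, in which a norm inequality between means
is reduced to the positive definiteness of a quotient of scalar functions.

Section 2 treats the equivalence of trace inequalities and log-majorizations. In Section 3 we
derive log-majorizations from the positivity of $(1-R)^{-1}$, and in Section 4 we turn a
negative coefficient into a counter-example in two variables. Section 5 encodes an automaton
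in $R$. Theorem \ref{T-1.1} and its consequences are proved in Section 6, and Section 7
restates the result for R\'enyi divergences.

\section{Trace inequalities and log-majorization}

The following properties of a term $G$ are checked by induction on \eqref{F-1.1}. It commutes
with unitary conjugations, direct sums and tensor products. There are $p,q\in\bQ$ such that
$G(A,B)=A^pB^q$ whenever $AB=BA$. There is a constant $C_G$, independent of $n$, with
\begin{equation}\label{F-2.1}
\|\log G(A,B)\|\le C_G\max\{\|\log A\|,\|\log B\|\}.
\end{equation}
The symmetric and the anti-symmetric subspaces of $(\bC^n)^{\otimes k}$ reduce $A^{\otimes k}$
and $B^{\otimes k}$. Writing $\vee^k$ and $\wedge^k$ for the restrictions, we therefore have
\begin{equation}\label{F-2.2}
G(\vee^kA,\vee^kB)=\vee^kG(A,B),\qquad G(\wedge^kA,\wedge^kB)=\wedge^kG(A,B).
\end{equation}

In the next proposition, (iii)$\implies$(i) is the usual anti-symmetric tensor power argument
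\cite{AH}, and (ii)$\implies$(iii) is its symmetric counterpart.

\begin{prop}\label{P-2.1}
For terms $F,G$ the following statements, each understood for all $n$ and $A,B\in\bP_n$, are
equivalent:
\begin{itemize}
\item[\rm(i)] $F(A,B)\prec_{\log}G(A,B)$;
\item[\rm(ii)] $\Tr F(A,B)\le\Tr G(A,B)$;
\item[\rm(iii)] $\|F(A,B)\|\le\|G(A,B)\|$.
\end{itemize}
\end{prop}

\begin{proof}
Log-majorization implies weak majorization \cite{Bh}, so (i) gives (ii). The symmetric subspace
has dimension at most $(k+1)^n$. Hence (ii) and \eqref{F-2.2} give
$$
\|F(A,B)\|^k\le\Tr\!\vee^k\!F(A,B)\le\Tr\!\vee^k\!G(A,B)\le(k+1)^n\|G(A,B)\|^k.
$$
Taking $k$th roots and letting $k\to\infty$ proves (iii). Finally, (iii) applied to
$\wedge^kA,\wedge^kB$ gives the inequalities between products of eigenvalues. On positive
scalars (iii) reads $a^pb^q\le a^{p'}b^{q'}$, which forces $(p,q)=(p',q')$. So the
determinants agree by \eqref{F-2.2} with $k=n$.
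\end{proof}

We write $F\prec_{\log}G$ when these statements hold.

\section{Log-majorization from positive series}

Let $\Sigma$ be a finite alphabet, $\Sigma^*$ the set of words over it, $|w|$ the length of a
word, and $\varnothing$ the empty word. Formal series $\sum_wS(w)w$ are multiplied by
concatenation. Consider a polynomial and a series
$$
R=\sum_{u\in\Omega}R(u)u,\qquad S:=(1-R)^{-1}=\sum_{j\ge0}R^j,
$$
where $\Omega$ is a set of $m\ge1$ non-empty words and $R(u)\in\bQ$. Given $L\in\bN$, choose a
rational $\rho\in(0,1]$ so small that
\begin{equation}\label{F-3.1}
m\rho\sum_u|R(u)|\le\frac1{20},\qquad3me^{4L}\rho\sum_uR(u)^2\le1.
\end{equation}
Put $r_u:=\rho^{|u|}R(u)$, $r:=\sum_ur_u$ and $c_w:=\rho^{|w|}S(w)$. Then
$\sum_u|r_u|\le1/20$, and $\sum_wc_ww$ is the inverse of $1-\sum_ur_uu$ in the Banach algebra
$\ell^1(\Sigma^*)$. Explicitly,
\begin{equation}\label{F-3.2}
c_v-\sum_{wu=v}c_wr_u=c_v-\sum_{uw=v}r_uc_w=\delta_{v,\varnothing},
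\qquad\sum_wc_w=\frac1{1-r}.
\end{equation}

Let $X\,\#_t\,Y:=X^{1/2}(X^{-1/2}YX^{-1/2})^tX^{1/2}$. The inductive geometric mean \cite{ST}
is given by $M(X_1):=X_1$ and
$$
M(X_1,\dots,X_j):=M(X_1,\dots,X_{j-1})\,\#_{1/j}\,X_j.
$$
It is monotone in each variable and commutes with $\wedge^k$. From
$X\,\#_t\,Y\le(1-t)X+tY$ for $0\le t\le1$ and homogeneity, one obtains for every vector $y$
\begin{equation}\label{F-3.3}
\langle y,M(X_1,\dots,X_m)y\rangle\le\prod_{j=1}^m\langle y,X_jy\rangle^{1/m}.
\end{equation}

Now let $W=(W_a)_{a\in\Sigma}$ be unitaries in $\bM_n$, and put
$W_w:=W_{a_1}\cdots W_{a_l}$ for $w=a_1\cdots a_l$. For $Z\in\bP_n$ and $H:=\log Z$ set
$$
\cR(H):=\sum_ur_uW_uHW_u^*,\qquad\Phi:=M\bigl((W_uZ^{mr_u}W_u^*)_{u\in\Omega}\bigr),
$$
with any fixed ordering of $\Omega$, and define
\begin{equation}\label{F-3.4}
\Gamma_1(Z,W):=\exp\frac{H-\cR(H)}{1-r},\qquad
\Gamma_2(Z,W):=(\Phi^{-1/2}Z\Phi^{-1/2})^{\frac1{1-r}}.
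\end{equation}

To handle $\Gamma_2$ we need an estimate that is uniform in the dimension. The bound on the
third derivative in its proof is of the kind used in geodesic optimization \cite{BFGOWW}.

\begin{lemma}\label{L-3.1}
Let $\|\log Z\|\le L$ and let $Y$ be an $n\times k$ matrix with $Y^*Y=I$. Put
$\phi(t):=\log\det(Y^*Z^tY)$ and $\chi(t):=\phi(t)-t\phi'(0)$. Then
$$
0\le\chi(t)\le e^{4L}t^2\chi(1),\qquad-1\le t\le1.
$$
\end{lemma}

\begin{proof}
Let $P=P(t):=Z^{t/2}Y(Y^*Z^tY)^{-1}Y^*Z^{t/2}$, an orthogonal projection. Differentiation gives
$\phi'=\Tr PH$ and $P'=\frac12(HP+PH)-PHP$. With respect to $P$ and $I-P$ write
$$
H=\begin{bmatrix}H_1&K^*\\K&H_2\end{bmatrix},\qquad\mbox{so that}\qquad
P'=\frac12\begin{bmatrix}0&K^*\\K&0\end{bmatrix}.
$$
Then $\phi''=\Tr(PH^2-PHPH)=\Tr K^*K\ge0$ and
$$
\phi'''=\Tr P'H(I-2P)H=\Tr KK^*H_2-\Tr K^*KH_1.
$$
Thus $|\phi'''|\le2L\phi''$, and so $e^{-2L}\phi''(0)\le\phi''(t)\le e^{2L}\phi''(0)$ on
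$[-1,1]$. Since $\phi(0)=0$, Taylor's formula gives
$0\le\chi(t)\le\frac12t^2e^{2L}\phi''(0)$ and $\chi(1)\ge\frac12e^{-2L}\phi''(0)$.
\end{proof}

\begin{prop}\label{P-3.2}
Let $Z\in\bP_n$ and let $W$ be any family of unitaries in $\bM_n$ as above.
\begin{itemize}
\item[\rm(1)] If $S(w)\ge0$ for all $w$, then $Z\prec_{\log}\Gamma_1(Z,W)$.
\item[\rm(2)] If $1/2\le S(w)\le3/2$ for all $w$ and $\|\log Z\|\le L$, then
$Z\prec_{\log}\Gamma_2(Z,W)$.
\end{itemize}
\end{prop}

\begin{proof}
(1)\enspace
By \eqref{F-3.2},
$$
H=\sum_wc_wW_w\bigl(H-\cR(H)\bigr)W_w^*=\sum_w(1-r)c_w\,W_w(\log\Gamma_1)W_w^*.
$$
This is a convex combination of unitary conjugates of $\log\Gamma_1$. So $H$ is majorized by
$\log\Gamma_1$, which is the assertion.

(2)\enspace
We have $\det\Phi=(\det Z)^r$ and hence $\det\Gamma_2=\det Z$. Fix $k$ and put
$\nu:=\log\|\wedge^k\Gamma_2\|$. By \eqref{F-3.4},
\begin{equation}\label{F-3.5}
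\wedge^kZ\le e^{(1-r)\nu}\wedge^k\Phi.
\end{equation}
Let the columns of $Y$ be orthonormal eigenvectors for $\lambda_1(Z),\dots,\lambda_k(Z)$. Let
$\phi_w,\chi_w$ be the functions of Lemma \ref{L-3.1} for $W_w^*Y$, and put
$\mu_w:=\phi_w'(0)$. Since $\mu_\varnothing=\sum_{i\le k}\log\lambda_i(Z)$, we have to show
that $\mu_\varnothing\le\nu$.

If $y_w$ is the exterior product of the columns of $W_w^*Y$, then
$$
\phi_w(t)=\log\langle y_w,(\wedge^kZ)^ty_w\rangle,\qquad(\wedge^kW_u)^*y_w=y_{wu}.
$$
Evaluating \eqref{F-3.5} at $y_w$ and using \eqref{F-3.3}, we get
$$
\phi_w(1)\le(1-r)\nu+\frac1m\sum_u\phi_{wu}(mr_u).
$$
As $|mr_u|\le1$ by \eqref{F-3.1}, Lemma \ref{L-3.1} yields
$$
\mu_w-\sum_ur_u\mu_{wu}+\chi_w(1)\le(1-r)\nu+me^{4L}\sum_ur_u^2\chi_{wu}(1).
$$
Multiply by $c_w>0$ and sum over $w$. All sums converge absolutely, because $\mu_w$ and
$\chi_w(1)$ are bounded in $w$. By \eqref{F-3.2} the result is
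\begin{equation}\label{F-3.6}
\mu_\varnothing+\sum_v\chi_v(1)\Bigl(c_v-me^{4L}\sum_{wu=v}c_wr_u^2\Bigr)\le\nu.
\end{equation}
The bounds on $S$ give
$$
\sum_{wu=v}c_wr_u^2\le\frac32\rho^{|v|+1}\sum_uR(u)^2\le3c_v\rho\sum_uR(u)^2.
$$
So each bracket in \eqref{F-3.6} is non-negative by \eqref{F-3.1}, and
$\mu_\varnothing\le\nu$.
\end{proof}

\section{Counter-examples in two variables}

The unitaries $W_a$ will be made from the two given matrices. For $X,Y\in\bP_n$ let
$$
U(X,Y):=XY(YX^2Y)^{-1/2}
$$
be the unitary factor in the polar decomposition of $XY$. It equals $I$ when $XY=YX$. Both
$U(X,Y)$ and its adjoint are products of three positive definite matrices. Hence conjugation
by either is a composition of three operations of the second type in \eqref{F-1.1}.

The next lemma shows that two matrices can imitate two arbitrary unitaries together with an
arbitrary small Hermitian matrix.

\begin{lemma}\label{L-4.1}
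For every $\eta>0$ there are $c>0$ and two functions $U_1(Z,B)$, $U_2(Z,B)$, each a finite
product of factors $U(Z,B^p)^{\pm1}$ with $p\in\bN$, that have the following property. For all
$n$, all unitaries $V_1,V_2\in\bM_n$ and all Hermitian $K\in\bM_n$ of sufficiently small norm,
there are $Z,B\in\bP_{7n}$ with $\|\log Z\|,\|\log B\|\le\eta$ such that
$$
U_l(Z,B)=V_l\oplus V_l'\quad(l=1,2),\qquad\log Z=K\oplus K',\qquad-20cI\le K'\le-cI,
$$
with respect to an orthogonal decomposition $\bC^{7n}\cong\bC^n\oplus\bC^{6n}$.
\end{lemma}

\begin{proof}
We view $X\in\bM_{7n}$ as a block matrix $[X_{ij}]_{i,j=0}^6$. For $l=1,2,3$ let $\cC_l$ be the
set of pairs $(i,j)$ with $i-j\equiv\pm l\pmod 7$. These are the edge sets of three disjoint
$7$-cycles. Let $\Lambda_l(X)$ have the blocks $\mathrm{sgn}(j-i)X_{ij}$ on $\cC_l$ and zero
blocks elsewhere. It is skew-Hermitian when $X$ is Hermitian.

\emph{Step 1: linearization.}\enspace
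Let $B_0:=\diag(\beta_0,\dots,\beta_6)\otimes I_n$ with $\beta_j:=2^{2^j}$. Let $X$ be Hermitian
and let $T$ be the derivative of $U(e^{tX},B_0^p)$ at $t=0$. Differentiating the polar
decomposition and taking the skew-Hermitian part gives $XB_0^p-B_0^pX=TB_0^p+B_0^pT$, that is,
$$
T_{ij}=\frac{\beta_j^p-\beta_i^p}{\beta_j^p+\beta_i^p}\,X_{ij}.
$$
For $i<j$ the factor is $(1-q^p)/(1+q^p)=1-2q^p+O(q^{2p})$ with $q=\beta_i/\beta_j<1$, and the
$21$ values of $q$ are distinct. These $21$ sequences in $p\in\bN$ are linearly independent.
Indeed, in a vanishing combination the coefficients sum to zero, and then the largest $q$ that
occurs would dominate as $p\to\infty$. So the vectors of factors, for $p\in\bN$, span
$\bQ^{21}$. Consequently there are $N\in\bN$ and finite products
$\widetilde U_1(Z),\widetilde U_2(Z)$ of factors $U(Z,B_0^p)^{\pm1}$ such that
\begin{equation}\label{F-4.1}
\log\widetilde U_l(e^X)=N\Lambda_l(X)+O(\|X\|^2)\qquad(X\to0),\quad l=1,2.
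\end{equation}
The estimate is uniform in $n$. To see this, write each inverse square root as a Cauchy
integral over a fixed contour and expand the resolvents in Neumann series.

\emph{Step 2: the linear problem.}\enspace
Let $P:=ee^*\otimes I_n$ with $e:=7^{-1/2}(1,\dots,1)^{\mathsf T}$, and put
$$
\Pi(X):=X-(I-P)X(I-P).
$$
Let $\cE$ be the real space of Hermitian matrices in the range of $\Pi$, and give $\cE^3$ the
maximum of the three norms. We claim that
$$
\Psi(X):=\bigl(\Pi(X),\Pi(\mathrm i\Lambda_1(X)),\Pi(\mathrm i\Lambda_2(X))\bigr)
$$
has a linear right inverse $\Theta$ from $\cE^3$ to the Hermitian matrices, with norm bounded
independently of $n$.

First let $n=1$ and allow complex matrices. Prescribing $\Pi(X)$ amounts to prescribing the row
sums and the column sums of $X$, with equal totals. This can be done by a matrix supported on
$\cC_l$, because the bipartite graph on rows and columns defined by $\cC_l$ is a $14$-cycle and
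so is connected. Choose the entries of $X$ on $\cC_1$ and $\cC_2$ to fit the second and third
components of $\Psi$, and then those on $\cC_3$ to fit the first. This gives a complex linear
right inverse, which we symmetrize so that it preserves adjoints. Its tensor product with the
identity map of $\bM_n$ proves the claim.

Let $X_0$ be minus the graph Laplacian of $\cC_3$, tensored with $I_n$. Then $\Psi(X_0)=0$. On
the range of $I-P$ the spectrum of $X_0$ lies in $[-4,-1/2]$, since $2-2\cos(2\pi/7)>1/2$.

\emph{Step 3: the non-linear problem.}\enspace
Fix $b>0$, independent of $n$, such that $\|\Theta h\|\le1/4$ whenever $\|h\|\le2b$. Define
$\Psi_\eps$ like $\Psi$, but with $(N\eps)^{-1}\log\widetilde U_l(e^{\eps X})$ in place of
$\Lambda_l(X)$. By \eqref{F-4.1} we can fix $\eps\in(0,\eta/5]$, independent of $n$, such that
$\|\Psi_\eps(X)-\Psi(X)\|\le b$ for all Hermitian $X$ with $\|X\|\le5$. Fix $N'\in\bN$ with
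$N'N\eps b\ge\pi$.

Given $V_l$, write $V_l=\exp(-\mathrm iN'N\eps K_l)$ with Hermitian $K_l$ and $\|K_l\|\le b$.
Assume $\|K\|\le\eps b$. Identify $\bC^n$ with the range of $P$, and set
$$
h_0:=(\eps^{-1}K\oplus0,\ K_1\oplus0,\ K_2\oplus0)\in\cE^3.
$$
The continuous map $h\mapsto h_0-(\Psi_\eps-\Psi)(X_0+\Theta h)$ sends the ball $\|h\|\le2b$ of
$\cE^3$ into itself. By Brouwer's theorem it has a fixed point $h$, and $X:=X_0+\Theta h$
satisfies $\Psi_\eps(X)=h_0$. For $Z:=e^{\eps X}$ this says that $\log Z=K\oplus K'$ and
$\widetilde U_l(Z)^{N'}=V_l\oplus V_l'$. Since $\|X-X_0\|\le1/4$, we have $\|\log Z\|\le\eta$
and $-5\eps I\le K'\le-(\eps/4)I$.

Finally, put $c:=\eps/4$ and $B:=B_0^{1/N''}$, where $N''\in\bN$ is so large that
$\|\log B\|\le\eta$. Let $U_l$ be $\widetilde U_l^{N'}$ with $B_0$ rewritten as $B^{N''}$.
\end{proof}

From now on $F$ and $\kappa$ are as in Theorem \ref{T-1.1}. For fixed $B$ the map
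$A\mapsto Z=F(A,B)$ is a bijection of $\bP_n$. Its inverse is a term in $Z,B$, namely
$$
A=P_{1/\alpha}(Z,B)\qquad\mbox{or}\qquad
A=\bigl(B^{\frac{\alpha-1}{2z}}Z^{\frac1z}B^{\frac{\alpha-1}{2z}}\bigr)^{\frac z\alpha}.
$$
By \eqref{F-2.1} we can fix $\eta>0$ and $L\in\bN$ with two properties. If
$\|\log Z\|,\|\log B\|\le\eta$, then $A,B$ have spectra in $[\kappa^{-1},\kappa]$. If $A,B$
have spectra in this interval, then $\|\log Z\|\le L$. We fix $U_1,U_2$ from Lemma \ref{L-4.1}
for this $\eta$.

Given $R$ and $\rho$ as in Section 3, number the letters of $\Sigma$ as $1,2,\dots$, and define
\begin{equation}\label{F-4.2}
G_j(A,B):=\Gamma_j(Z,W)\quad(j=1,2),\qquad Z:=F(A,B),\quad W_a:=U_1(Z,B)^aU_2(Z,B).
\end{equation}
Then $G_1$ is a term and $G_2$ is an algebraic term. If $AB=BA$, then all $W_a=I$ and
$G_1(A,B)=G_2(A,B)=A^\alpha B^{1-\alpha}$.

\begin{prop}\label{P-4.2}
If $S$ has a negative coefficient, then there are $A,B$ with spectra in $[\kappa^{-1},\kappa]$
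such that $\|G_j(A,B)\|\le1<\|F(A,B)\|$ for $j=1,2$.
\end{prop}

\begin{proof}
Let $c_v<0$. Choose $\ell\ge|v|$ and $\delta>0$ such that
$\delta+\sum_{|w|>\ell}|c_w|<|c_v|$. The map $a\mapsto g_1^ag_2$ embeds the monoid $\Sigma^*$
in the free group on $g_1,g_2$. Free groups are residually finite, so there is a finite
quotient in which the words $w$ with $|w|\le\ell$ have distinct images $[w]$. Let $V_1,V_2$
represent $g_1,g_2$ in the left regular representation of this quotient. Let $E_{[w]}$ be the
projection onto the basis vector $[w]$, and put
$$
K:=-\sum_wc_wE_{[w]}-\delta I.
$$
The diagonal entry of $K$ at $[v]$ is positive. Form $\cR$ with the unitaries $V_1^aV_2$.
Conjugation by the unitary belonging to $u$ takes $E_{[w]}$ to $E_{[uw]}$, so \eqref{F-3.2}
gives
\begin{equation}\label{F-4.3}
K-\cR(K)=-E_{[\varnothing]}-\delta(1-r)I\le-\delta(1-r)I.
\end{equation}

Apply Lemma \ref{L-4.1} to $V_1,V_2$ and $tK$ with small $t>0$, and determine $A$ by
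$F(A,B)=Z$. Then $\|Z\|>1$. All matrices in \eqref{F-3.4} are block diagonal. It remains to
check on each block that $H\le\cR(H)$ and $Z\le\Phi$, because these inequalities mean
$\Gamma_1\le I$ and $\Gamma_2\le I$.

On the first block $H\le\cR(H)$ is immediate from \eqref{F-4.3}. There we also have
$$
\Phi-Z=t\bigl(\cR(K)-K\bigr)+O(t^2),
$$
which is positive definite for small $t$. On the second block $H\le-cI$ and $\|H\|\le20c$.
Since $\sum_u|r_u|\le1/20$, it follows that $\cR(H)\ge-cI\ge H$. By the monotonicity of $M$ it
also follows that $\Phi\ge e^{-c}I\ge Z$.
\end{proof}

\section{Series from probabilistic automata}

A \emph{probabilistic automaton} consists of a finite input alphabet $\Delta$, row-stochastic
$d\times d$ matrices $T_a$ ($a\in\Delta$), a probability row vector $\pi$, and a column vector
$\gamma\in\{0,1\}^d$. All entries are rational. Its \emph{value} is
$$
\val:=\sup_{v\in\Delta^*}\pi T_v\gamma,\qquad T_{a_1\cdots a_l}:=T_{a_1}\cdots T_{a_l}.
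$$
We use the following case of the theorem of Condon and Lipton \cite{CL}; see
\cite[Sect.\ 3]{MHC} for a detailed proof.

\begin{thm}[Condon--Lipton]\label{T-5.1}
There is an algorithm that turns any Turing machine into a probabilistic automaton such that
$\val>1/2$ if the machine halts and $\val\le1/6$ if it does not.
\end{thm}

The numbers $\pi T_v\gamma$ are generated by the inverse of a \emph{matrix} of polynomials,
whereas we may invert only one scalar polynomial. We therefore store the state of the automaton
in the coefficients of consecutive prefixes of a word. Most words then do not describe a run of
the automaton, and the construction has to keep their coefficients under control.

\begin{prop}\label{P-5.2}
From a probabilistic automaton one can compute a polynomial $R$, with rational coefficients and
no constant term, such that $S=(1-R)^{-1}$ has the following properties:
\begin{itemize}
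\item[\rm(1)] If $\val>1/2$, then $S$ has a negative coefficient.
\item[\rm(2)] If $\val\le1/6$, then $1/2\le S(w)\le3/2$ for all words $w$.
\end{itemize}
The alphabet of $R$ and a bound on its degree depend only on $d$ and $\Delta$.
\end{prop}

\begin{proof}
Let $\sigma:=(1,-1,\dots,1,-1)\in\bR^{18}$ and $D:=18d$. Put
$$
\hat\pi:=\pi\otimes\sigma,\qquad
\hat T_a:=T_a\otimes\tfrac1{18}\sigma^{\mathsf T}\sigma,\qquad
\hat\gamma:=\gamma\otimes\tfrac1{18}\sigma^{\mathsf T}.
$$
For a row vector $p\in\bR^d$ we have
\begin{equation}\label{F-5.1}
(p\otimes\sigma)\hat T_a=(pT_a)\otimes\sigma,\qquad(p\otimes\sigma)\hat\gamma=p\gamma,
\end{equation}
and the entries of $p\otimes\sigma$ cancel in consecutive pairs.

The alphabet $\Sigma$ consists of letters $x_1,\dots,x_D$ and of the \emph{markers}, which are
the letters of $\Delta$ and two further letters $s,f$. For $1\le j\le D$ let
$y_j:=x_1\cdots x_j$ and $\bar y_j:=x_{j+1}\cdots x_D$, so that $y_j\bar y_j=y_D$. Define
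$$
C:=\frac13\sum_j\hat\pi_j\,sy_j+\sum_{a\in\Delta}\sum_{i,j}(\hat T_a)_{ij}\,\bar y_iay_j
-6\sum_i\hat\gamma_i\,\bar y_if,
$$
and define $R$ by
$$
1-R=\Bigl(1-\sum_{b\in\Sigma}b\Bigr)(1-C).
$$
With $\tau:=(1-C)^{-1}$ we then have $S=\tau\sum_ww$, that is,
\begin{equation}\label{F-5.2}
S(w)=\sum_{v\ \text{prefix of}\ w}\tau(v).
\end{equation}

We compute $\tau$ from $\tau=1+\tau C$. First, $\tau(\varnothing)=1$. A non-empty word with
non-zero coefficient ends in $f$, or in $by_j$ with a marker $b\ne f$. For a word $w$ define row
vectors $\xi(w),\zeta(w)\in\bR^D$ by
$$
\xi(w)_j:=\tau(wy_j),\qquad
\zeta(w)_i:=\begin{cases}\tau(v)&\text{if $w=v\bar y_i$},\\
0&\text{if $w$ does not end in $\bar y_i$}.\end{cases}
$$
Each monomial of $C$ contains exactly one marker. Hence, for $a\in\Delta$,
\begin{equation}\label{F-5.3}
\xi(ws)=\tfrac13\tau(w)\hat\pi,\qquad\xi(wa)=\zeta(w)\hat T_a,\qquad
\tau(wf)=-6\zeta(w)\hat\gamma.
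\end{equation}

Call $w$ \emph{complete} if $w=vy_D$, where $v$ ends in a marker other than $f$. In that case
$\zeta(w)=\xi(v)$. If $w$ is not complete, then $\zeta(w)$ has at most one non-zero entry. To
see this, let $y$ be the longest suffix of $w$ without markers, and suppose $\zeta(w)_i\ne0$.
If $y$ is preceded by $f$ or by nothing, then $y=\bar y_i$, which determines $i$. Otherwise
$y=y_j\bar y_i$ for some $j$, and $j\ne i$ because $y\ne y_D$. Then $y_j$ is the longest common
prefix of $y$ and $y_D$, which again determines $i$.

(1)\enspace
Choose $v=a_1\cdots a_l$ with $\pi T_v\gamma>1/2$. By \eqref{F-5.1}--\eqref{F-5.3},
$$
S(sy_Da_1y_D\cdots a_ly_Df)=1-2\pi T_v\gamma<0.
$$

(2)\enspace
Fix a word $w$. Cut it before every $s$, and before every other marker for which the preceding
part of $w$ is not complete. This gives a piece $0$ without markers, possibly empty, followed
by pieces $1,2,\dots$. Each of these begins with a marker, and an $f$ can only be the last
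marker of its piece. Assign each non-empty prefix of $w$ to the piece containing its last
letter, and the empty prefix to piece $0$.

We claim that $|\tau|\le3^{-l}$ on the prefixes assigned to piece $l$. This is clear for $l=0$.
For $l\ge1$, formula \eqref{F-5.3} at the first marker of piece $l$ involves at most one
non-zero value $\theta$ of $\tau$, and this value is taken in piece $l-1$. If there is none,
put $\theta:=0$. The later markers of the piece act by \eqref{F-5.1}. There are three cases.
\begin{itemize}
\item The piece begins with $s$. The successive vectors $\xi$ have the form
$\frac13\theta(\pi T_v)\otimes\sigma$. A final $f$ has the coefficient $-2\theta\pi T_v\gamma$,
and $\pi T_v\gamma\le1/6$.
\item The piece begins with a letter of $\Delta$. The successive vectors $\xi$ have the form
$\pm\frac1{18}\theta\,p\otimes\sigma$ with probability vectors $p$. A final $f$ has the
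coefficient $\mp\frac13\theta\,p\gamma$.
\item The piece begins with $f$. Its only possible non-zero coefficient is
$-6\theta\hat\gamma_i$ for some $i$, and $|\hat\gamma_i|\le1/18$.
\end{itemize}
In each case all coefficients have modulus at most $|\theta|/3$, which proves the claim.

Within one piece, the coefficients run through the entries of some full vectors $\xi$, followed
by either an initial segment of such a vector or the coefficient at $f$. The entries of each
$\xi$ cancel in consecutive pairs. So the sum over piece $l$ is zero or a single coefficient,
and \eqref{F-5.2} gives $|S(w)-1|\le\sum_{l\ge1}3^{-l}=1/2$.
\end{proof}

\section{Main theorem}

Sections 2--4 give an exact criterion for the terms $G_1$.

\begin{thm}\label{T-6.1}
Let $R$ be as in Section 3, and let $G_1$ be defined by \eqref{F-4.2}. The following statements
are equivalent:
\begin{itemize}
\item[\rm(i)] $F\prec_{\log}G_1$;
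\item[\rm(ii)] $\Tr F(A,B)\le\Tr G_1(A,B)$ for all $n$ and $A,B\in\bP_n$;
\item[\rm(iii)] all coefficients of $(1-R)^{-1}$ are non-negative.
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{P-2.1} gives (i)$\iff$(ii), Proposition \ref{P-3.2}\,(1) gives
(iii)$\implies$(i), and Proposition \ref{P-4.2} gives (i)$\implies$(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1.1}]
The products $U_1,U_2$ and the integer $L$ depend only on $F$ and $\kappa$, so they are fixed
data of the algorithm. Given $\mathsf M$, compute the automaton of Theorem \ref{T-5.1}, the
polynomial $R$ of Proposition \ref{P-5.2}, a number $\rho$ satisfying \eqref{F-3.1}, and the
terms \eqref{F-4.2}.

If $\mathsf M$ does not halt, then $1/2\le S(w)\le3/2$ for all $w$. So (ii) and (iii) hold by
Theorem \ref{T-6.1}, and (iv) holds by Proposition \ref{P-3.2}\,(2). If $\mathsf M$ halts, then
$S$ has a negative coefficient. So (ii) and (iii) fail by Theorem \ref{T-6.1}, and (iv) fails by
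Proposition \ref{P-4.2}.
\end{proof}

\begin{cor}\label{C-6.2}
Let $F$ be as in Theorem \ref{T-1.1}.
\begin{itemize}
\item[\rm(1)] The set of terms $G$ with $F\prec_{\log}G$ is $\Pi^0_1$-complete.
\item[\rm(2)] There is no computable function $N(G)$ such that $F\prec_{\log}G$ follows from
its validity in the sizes $n\le N(G)$. The same holds for algebraic terms and matrices with
spectra in $[1/2,2]$.
\item[\rm(3)] If ZFC is consistent, there is a term $G$ for which $F\prec_{\log}G$ is true but
not provable in ZFC.
\end{itemize}
\end{cor}

\begin{proof}
(1)\enspace
If $F\prec_{\log}G$ fails, then $\Tr F(A,B)>\Tr G(A,B)$ for some $A,B$ by Proposition
\ref{P-2.1}. By continuity their entries can be taken in $\bQ(\mathrm i)$, and a finite
numerical computation then certifies the strict inequality. So the false instances are
recursively enumerable. Hardness is Theorem \ref{T-1.1}.

(2)\enspace
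For an algebraic term and a fixed size, the log-majorization on $[1/2,2]$ is a first-order
statement about the real field, and is decidable by Tarski's theorem. A computable bound on the
size would therefore decide (iv) of Theorem \ref{T-1.1} for $\kappa=2$.

For the terms $G_1$, consider the statement that $H$ is majorized by $(H-\cR(H))/(1-r)$ for all
Hermitian $H$ and all unitaries $W_a$ in $\bM_n$. It too is decidable for fixed $n$. It is true
for every $n$ if $\mathsf M$ does not halt, and it implies $F(A,B)\prec_{\log}G_1(A,B)$ in size
$n$. Testing it for $n\le N(G_1)$ would thus decide whether $\mathsf M$ halts.

(3)\enspace
By the proof of (1), ZFC refutes every false instance. If it is consistent, it therefore proves
only true ones. If it proved all true ones, a parallel search for proofs and counter-examples
would decide the set in (1).
\end{proof}

The shape of the term can be fixed as well, so that only finitely many weights vary. This is the
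form in which ranges of exponents are usually sought.

\begin{cor}\label{C-6.3}
There are algebraic terms $M_1,\dots,M_N$, each pointwise unitarily conjugate to $F$, such that
the set of $q\in\bQ^N$ satisfying $\sum_iq_i=1$ and
$$
F\prec_{\log}\exp\Bigl(\sum_{i=1}^Nq_i\log M_i\Bigr)
$$
is undecidable. In particular, no finite Boolean combination of polynomial inequalities with
rational coefficients describes it.
\end{cor}

\begin{proof}
By \cite{EP} there is a class of probabilistic automata, with a fixed input alphabet and a fixed
number of states, whose values are either $1$ or at most $1/2$, and for which it is undecidable
which case occurs. Replacing $\pi,T_a,\gamma$ by their third tensor powers makes the values $1$
or at most $1/8$. In Proposition \ref{P-5.2} the alphabet and the degree bound are then fixed.
Allowing zero coefficients, we may use one set $\Omega$ for the whole class. Take for the $M_i$
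the terms $W_uFW_u^*$ with $u\in\Omega\cup\{\varnothing\}$, and apply Theorem \ref{T-6.1}.
\end{proof}

\begin{problem}\label{P-6.4}\rm
Is $F\prec_{\log}G$ undecidable for algebraic terms $G$ when the spectra are not restricted? We
have not proved this. The restriction in Theorem \ref{T-1.1}\,(iv) enters through Lemma
\ref{L-3.1}, whose estimate for $t<0$ does not hold with a constant independent of $L$.
\end{problem}

\section{Applications to R\'enyi divergences}

Let $G$ be a term that equals $A^\alpha B^{1-\alpha}$ on commuting pairs. For positive definite
density matrices $A,B$ put
$$
D_G(A\|B):=\frac1{\alpha-1}\log\Tr G(A,B).
$$
This quantity is continuous, unitarily invariant and additive under tensor products, and it is
the classical R\'enyi divergence of order $\alpha$ when $AB=BA$. The terms $P_\alpha$ and
$Q_{\alpha,z}$ give $\widehat D_\alpha$ and $D_{\alpha,z}$. The cases $z=1$ and $z=\alpha$ are
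the Petz and the sandwiched divergences.

\begin{cor}\label{C-7.1}
Let $D$ be $\widehat D_\alpha$ or $D_{\alpha,z}$ with rational $\alpha,z>0$, $\alpha\ne1$, and
let the input be a term $G$ as above.
\begin{itemize}
\item[\rm(a)] For $\alpha>1$, it is undecidable whether $D(A\|B)\le D_G(A\|B)$ for all positive
definite density matrices of all sizes.
\item[\rm(b)] For $\alpha<1$, the same is true of the inequality $D_G(A\|B)\le D(A\|B)$.
\end{itemize}
\end{cor}

\begin{proof}
Let $F$ be the term defining $D$. Both $F$ and $G$ are homogeneous of degree $\alpha$ in $A$ and
of degree $1-\alpha$ in $B$. So either inequality is equivalent to $\Tr F(A,B)\le\Tr G(A,B)$ for
all positive definite $A,B$, and Theorem \ref{T-1.1}\,(iii) applies.
\end{proof}

\begin{remark}\label{R-7.2}\rm
An additive R\'enyi divergence that satisfies the data processing inequality lies above the
sandwiched one when $\alpha>1$, and below $\widehat D_\alpha$ when $\alpha<1$; see
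\cite[Chap.\ 4]{To}, and \cite{Ru} for the upper bound when $\alpha>2$. Corollary \ref{C-7.1}
shows that the first two of these necessary conditions cannot be tested by an algorithm. We do
not claim that the divergences $D_{G_1}$ constructed here satisfy data processing.
\end{remark}

\end{document}
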